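\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inn}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}

\begin{document}

\title{Bounded Bose fields with a mass gap \\ and non-trivial scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract.}
A hermitian scalar Wightman field in two spacetime dimensions is exhibited
whose smeared operators are all bounded, which has a unique vacuum and a mass
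gap, and whose particles scatter non-trivially. The bounded Bose fields known
so far derive from conformal theories. The present one is the source
$(\square+m^2)\phi$ of the massive sine-Gordon field. It is shown to be bounded
for $\beta^2<2\pi$ and every positive coupling. The proof rests on a norm
estimate for Wick exponentials of the massive free field, integrated along a
time axis. This estimate is strong enough to control the interacting dynamics
in operator norm, and the resulting bound survives the removal of all cutoffs.

\section{Introduction}
\label{sec1}

We show in this article that a Bose field describing massive, interacting
particles can have bounded field operators. By a \textit{bounded Bose field} we
mean a Wightman field $j$, not a multiple of the identity, which commutes with
itself at spacelike distances and for which $j(f)$ is bounded for every Schwartz
function $f$. Free Bose fields do not have this property, since each of their
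modes can be occupied arbitrarily often.

\medskip
That bounded Bose fields exist in two dimensions was noticed by Buchholz, whose
example is a product of two chiral free Fermi fields, cf.\ \cite{Re}. It also
commutes at timelike distances, a feature usually taken to signal the absence of
interaction. Conformal fields of this kind with odd scaling dimension were
classified by Baumann \cite{Ba} and by Grott and Rehren \cite{GrRe}. Rehren
\cite{Re} found examples with non-trivial timelike commutators by factorizing
chiral Fermi fields into vertex operators; the same device was used by
Wassermann and Loke for non-abelian primary fields \cite{Wa,Lo}. The bearing of
such fields on the structure of the Borchers algebra is explained in
\cite{Yn,GrRe}.

\medskip
All these examples belong to conformal theories. They leave open whether
boundedness is compatible with a mass gap and with scattering, and we answer both
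questions in the affirmative. Let $\phi$ be the field of the massive sine-Gordon
model, which formally obeys
\begin{equation}
 j \doteq (\square+m^2)\,\phi = -\lambda\beta\,\wick{\sin\beta\phi} \, .
\end{equation}
We prove that for $0<\beta^2<2\pi$ and all $\lambda>0$ there is a constant $C$
such that
\begin{equation} \label{e.main}
 \|j(f)\| \leq C\,\big(\|f\|_1+\|\partial_t f\|_1\big) \, ,
 \quad f\in\Sc(\RR^2) \, .
\end{equation}
At weak coupling the model describes a massive particle with non-trivial
scattering matrix, as was shown by Fr\"ohlich and Seiler \cite{FrSe}. We verify
that $j$ is an interpolating field for this particle. The question raised at the
end of \cite{Re}, whether bounded Bose fields exist in more than two dimensions,
is not settled here.

\medskip
Our first step adapts Rehren's idea of completing a vertex operator to a Fermi
field. In the presence of a mass there is no chiral factorization. We therefore
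work on a single time axis, where the completion can be accomplished by an
explicit function of positive type. It follows that time integrals of the Wick
exponentials are H\"older continuous in operator norm, with an exponent larger
than $1/2$. The interaction can then be treated by Young's theory of integration
\cite{Yo,Ly}. Earlier real-time treatments of the sine-Gordon interaction
\cite{BaRe,BaFrRe} establish convergence of the perturbation series in suitable
states or on a dense domain. The Euclidean constructions of the model and of its
composite fields \cite{Fr,FrSe,FrPa,GuMe,GuPa} control correlation functions. We
take the existence of the model from this literature; to our knowledge it does
not contain bounds of the type \eqref{e.main}.

\medskip
The estimate for the free field is derived in Sect.~\ref{sec2}. It already
provides bounded Bose fields with a mass gap. In Sect.~\ref{sec3} it is carried
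over to the interacting dynamics with cutoffs. These are removed in
Sect.~\ref{sec4}, where we also discuss scattering. Some remaining questions are
collected in Sect.~\ref{sec5}.

\section{Exponentials of the free field}
\label{sec2}

We choose units in which $m=1$, fix $\beta>0$ with $\beta^2<2\pi$, and put
\begin{equation}
 a \doteq \beta^2/2\pi \in (0,1) \, , \qquad
 \theta \doteq 1-a/2 \in (1/2,1) \, .
\end{equation}
In this section $C, C_0, C_1$ and $c$ denote positive constants depending only
on $\beta$. Integrals of operators are understood in the strong topology.

\medskip
Let $\phi_0$ be the free scalar field of mass $1$ on the Fock space $\Fc$, with
vacuum $\Omega_0$ and Hamiltonian $H_0$. For $0<\ep\leq 1$ we regularize it in
the spatial variable,
\begin{equation}
 \phi_\ep \doteq r_\ep\,\phi_0 \, , \qquad
 r_\ep \doteq \exp\big(-\tfrac{\ep}{2}\sqrt{1-\partial_x^2}\,\big) \, .
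\end{equation}
The operator $r_\ep$ is the convolution with a positive function whose integral
is at most~$1$. The regularized field is defined at points, and
\begin{equation} \label{e.two}
 \langle\Omega_0,\phi_\ep(t,x)\,\phi_\ep(0,0)\,\Omega_0\rangle
 = \frac{1}{2\pi}\,K_0\big(\sqrt{x^2+(\ep+it)^2}\,\big) \, ,
\end{equation}
where $K_0(z)=\int_1^\infty d\omega\,e^{-\omega z}(\omega^2-1)^{-1/2}$ is the
modified Bessel function. Its Wick exponentials are multiples of unitaries,
\begin{equation}
 V_\ep(t,x) \doteq \wick{e^{i\beta\phi_\ep(t,x)}}
 = c_\ep\,e^{i\beta\phi_\ep(t,x)} \, , \qquad c_\ep^2 = e^{aK_0(\ep)} \, .
\end{equation}

\medskip
We need to isolate the logarithmic part of $K_0$. By the standard formula for the
exponential integral one has, for $\re z>0$,
\begin{equation} \label{e.split}
 K_0(z) = -\log z-\gamma+E(z)+R(z) \, ,
\end{equation}
where $\gamma$ is Euler's constant and
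\begin{equation}
 E(z) \doteq \int_0^1\frac{d\omega}{\omega}\,(1-e^{-\omega z}) \, , \quad
 R(z) \doteq \int_1^\infty \! d\omega\,e^{-\omega z}
 \Big(\frac{1}{\sqrt{\omega^2-1}}-\frac{1}{\omega}\Big) \, .
\end{equation}
The density appearing in $R$ is positive and has integral $\log 2$. Thus
$|R(z)|\leq\log 2$. Moreover, $\re E(z)\geq 0$ and $E(\ep)\leq 1$. In particular,
\begin{equation} \label{e.ce}
 c\,\ep^{-a} \leq c_\ep^2 \leq C\,\ep^{-a} \, .
\end{equation}

\medskip
So the norm of $V_\ep(t,x)$ diverges as $\ep\to 0$. Each of these operators,
however, shifts the field by a c-number inside its light cone, and two of them at
timelike distance commute only up to a phase. The following lemma shows that this
phase makes their time averages uniformly bounded. We write
$V_\ep(h,x)\doteq\int dt\,h(t)\,V_\ep(t,x)$.

\begin{lemma} \label{l.free}
Let $h\in L^2(\RR)$ have support in an interval of length $\ell\leq 1$. Then, for
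all $x\in\RR$ and $0<\ep\leq 1$,
\begin{equation} \label{e.free}
 \|V_\ep(h,x)\| \leq C_0\,\ell^{(1-a)/2}\,\|h\|_2 \, .
\end{equation}
In particular, $\big\|\int_s^t d\tau\,V_\ep(\tau,x)\big\|\leq C_0\,|t-s|^\theta$
if $|t-s|\leq 1$.
\end{lemma}

\begin{proof}
We suppress $\ep$ and $x$ in the notation for $V$. If $\ell<\ep$, the statement
follows from $\|V(h)\|\leq c_\ep\,\ell^{1/2}\|h\|_2$ and \eqref{e.ce}. So let
$\ep\leq\ell$, and put $z=z(t)\doteq\ep+it$. The Weyl relations give
\begin{equation} \label{e.weyl}
 V(s)^*V(t) = c_\ep^2\,e^{i\chi(s-t)}\,W(s,t) \, , \quad
 V(t)V(s)^* = c_\ep^2\,e^{-i\chi(s-t)}\,W(s,t) \, ,
\end{equation}
where $W(s,t)\doteq e^{i\beta(\phi_\ep(t,x)-\phi_\ep(s,x))}$ is unitary and
$\chi(t)\doteq a\im K_0(z(t))$. We complete this phase to that of a Fermi field
by means of the function
\begin{equation} \label{e.k}
 k(t) \doteq z^{a-1}\;e^{-aE(z)}\;e^{a\overline{R(z)}} \, .
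\end{equation}
According to \eqref{e.split}, $k(t)\,e^{aK_0(z)}$ is a positive multiple of $1/z$.
Hence
\begin{equation} \label{e.real}
 0 \leq \re\big(k(t)\,e^{i\chi(t)}\big) = |k(t)|\,\frac{\ep}{|z|}
 \leq 2^a\,\ep\,|z|^{a-2} \, .
\end{equation}
Since $a<1$, the right hand side is integrable in $t$, with integral $C\ep^a$.

\medskip
Next we show that $k$ is of positive type. The first factor in \eqref{e.k} is the
Laplace transform of the measure
$d\mu_1=\Gamma(1-a)^{-1}\omega^{-a}d\omega$ on $(0,\infty)$. The second factor is
the Laplace transform of the infinitely divisible probability measure $\mu_2$ on
$[0,\infty)$ with L\'evy measure $a\,d\omega/\omega$ on $(0,1)$; its mean is $a$.
Finally, $t\mapsto\overline{R(z(t))}$ is the Fourier transform of a finite
positive measure. Expanding the exponential, one sees that the third factor is
the Fourier transform of a finite measure $\mu_3\geq\delta_0$. Thus
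\begin{equation}
 k(t) = \int d\mu(\omega)\,e^{-i\omega t} \, , \qquad
 \mu = \big(e^{-\ep\omega}(\mu_1*\mu_2)\big)*\mu_3
 \geq e^{-\ep\omega}(\mu_1*\mu_2) \, .
\end{equation}
With $b\doteq(1+a)/2$, Markov's inequality gives $\mu_2([0,b])\geq 1-a/b>0$. As
$\ep\leq\ell\leq 1$, we obtain
\begin{equation} \label{e.M}
 M \doteq \mu([0,1/\ell]) \geq e^{-1}\,(1-a/b)\,\mu_1\big([0,(1-b)/\ell]\big)
 = c\,\ell^{\,a-1} \, .
\end{equation}

\medskip
Now let $g\in L^2(\RR)$ have compact support and put
$g_\omega(t)\doteq e^{i\omega t}g(t)$. Relation \eqref{e.weyl} leads to the
following substitute for the anticommutation relations,
\begin{align} \label{e.car}
 & \int d\mu(\omega)\,
 \big(V(g_\omega)^*V(g_\omega)+V(g_{-\omega})V(g_{-\omega})^*\big) \nonumber \\
 & \qquad = 2c_\ep^2\int ds\,dt\;\overline{g(s)}\,g(t)\,
 \re\big(k\,e^{i\chi}\big)(s-t)\;W(s,t) \, .
\end{align}
By \eqref{e.ce} and \eqref{e.real}, the norm of the right hand side is at most
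$C_1\|g\|_2^2$. Both terms on the left are positive, so
\begin{equation} \label{e.avg}
 \int d\mu(\omega)\,\|V(g_\omega)\Psi\|^2 \leq C_1\,\|g\|_2^2\,\|\Psi\|^2 \, ,
 \quad \Psi\in\Fc \, .
\end{equation}

\medskip
It remains to undo the average over $\omega$. Let $t_0$ be the midpoint of the
given interval and put
$q(t)\doteq\int_{[0,1/\ell]}d\mu(\omega)\,e^{i\omega(t-t_0)}$. On that interval
$\re q\geq M\cos(1/2)\geq M/2$. So $g\doteq h/q$ satisfies
$\|g\|_2\leq 2\|h\|_2/M$, and
\begin{equation}
 V(h) = \int_{[0,1/\ell]}d\mu(\omega)\,e^{-i\omega t_0}\,V(g_\omega) \, .
\end{equation}
The Cauchy-Schwarz inequality and \eqref{e.avg} yield
$\|V(h)\|^2\leq 4C_1M^{-1}\|h\|_2^2$. Together with \eqref{e.M} this proves
\eqref{e.free}.
\end{proof}

\medskip
The unregularized exponentials $\wick{e^{\pm i\beta\phi_0}}$ are well known to be
tempered Wightman fields, relatively local to $\phi_0$ \cite{Wi}. Between vectors
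obtained by applying polynomials in the smeared free field to $\Omega_0$, only
finitely many Wick powers contribute. There the matrix elements of $V_\ep$
converge to those of $\wick{e^{i\beta\phi_0}}$. Splitting the time axis into unit
intervals and integrating \eqref{e.free} over $x$, we arrive at a first class of
massive examples.

\begin{proposition} \label{p.free}
For $0<\beta^2<2\pi$ and $f\in\Sc(\RR^2)$ one has
\begin{equation}
 \big\|\wick{e^{i\beta\phi_0}}(f)\big\| \leq C_0\int dx\sum_{n\in{\mathbb Z}}
 \Big(\int_n^{n+1}\! dt\,|f(t,x)|^2\Big)^{1/2} .
\end{equation}
Hence $\wick{\cos\beta\phi_0}$ and $\wick{\sin\beta\phi_0}$ are bounded Bose
fields with a unique vacuum and a mass gap.
\end{proposition}

For averages over time alone, the range of $\beta$ is optimal up to its endpoint.
To see this, let $\beta>0$ be arbitrary, let $h\neq 0$ be smooth with compact
support, and assume that $V(h)\doteq\int dt\,h(t)\wick{e^{i\beta\phi_0(t,0)}}$ is
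bounded. The function $t\cosh x$ solves the Klein-Gordon equation. Cutting off its
Cauchy data at large distances, one obtains Weyl operators which transform $V(h)$
into $V(h_\omega)$, for any given $\omega$. So
\begin{equation}
 \|V(h_\omega)\Omega_0\|^2
 = \int d\rho(\omega')\,\Big|\int dt\,h(t)\,e^{i(\omega+\omega')t}\Big|^2
\end{equation}
is bounded in $\omega$, where $\rho$ is the positive measure on $[0,\infty)$ with
Laplace transform $e^{aK_0}$. Then $\rho$ is uniformly bounded on unit intervals,
whence $e^{aK_0(\ep)}=O(1/\ep)$. In view of \eqref{e.split} this requires
$\beta^2\leq 2\pi$.

\section{The interacting dynamics}
\label{sec3}

Given $\lambda>0$ and $L\geq 1$, we consider the Hamiltonians
\begin{equation} \label{e.H}
 H_{L,\ep} \doteq H_0-\lambda\int_{-L}^{L}dx\,\wick{\cos\beta\phi_\ep(0,x)} \, .
\end{equation}
The perturbation is bounded, but its norm diverges when the cutoffs are removed.
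We first derive estimates for the dynamics which depend only on the H\"older
constants supplied by Lemma \ref{l.free}.

\medskip
The tool is the Young-Lo\`eve inequality \cite{Yo}, which holds with the same
proof in Banach spaces, cf.\ \cite{Ly}. Let $Y$ be a function with values in a
Banach space and let $T$ take values in the bounded linear maps on that space. If
they are $\theta$-H\"older continuous with constants $[Y]$ and $[T]$, then for
every partition $s=t_0<\dots<t_n=t$,
\begin{equation} \label{e.young}
 \Big\|\sum_i\big(T(t_i)-T(s)\big)\big(Y(t_{i+1})-Y(t_i)\big)\Big\|
 \leq c_\theta\,[T]\,[Y]\,|t-s|^{2\theta} \, .
\end{equation}
The constant $c_\theta$ depends only on $\theta$; it is here that $\theta>1/2$ is
needed.

\begin{lemma} \label{l.young}
Let $v$ and $y$ be uniformly bounded, piecewise strongly continuous
operator-valued functions on $[0,1]$, with $v(t)=v(t)^*$ and
\begin{equation}
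 \Big\|\int_s^t v\Big\| \leq A\,|t-s|^\theta \, , \qquad
 \Big\|\int_s^t y\Big\| \leq B\,|t-s|^\theta \, .
\end{equation}
Let $S(t,s)$ be the unitary propagator fixed by $\partial_tS(t,s)=iv(t)S(t,s)$
and $S(s,s)=1$. There is a constant $C_A$, depending only on $A$ and $\theta$,
such that for $0\leq s\leq t\leq 1$
\begin{align}
 \Big\|S(t,s)-1-i\int_s^t v\Big\| & \leq C_A\,|t-s|^{2\theta} \, , \label{e.y1} \\
 \Big\|\int_s^t d\tau\,S(\tau,s)^*y(\tau)S(\tau,s)-\int_s^t y\Big\|
 & \leq C_A\,B\,|t-s|^{2\theta} \, . \label{e.y2}
\end{align}
\end{lemma}

\begin{proof}
Let $\alpha_\ell$ be the supremum of $\|S(t,s)-1\|/|t-s|^\theta$ for
$0<t-s\leq\ell$. It is finite because $v$ is bounded. The operator in
\eqref{e.y1} equals $i\int_s^t d\tau\,v(\tau)(S(\tau,s)-1)$. This integral is a
norm limit of sums as in \eqref{e.young}, with $Y=\int v$ and $T(\tau)$ the right
multiplication by $S(\tau,s)$. Hence
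\begin{equation} \label{e.y3}
 \Big\|S(t,s)-1-i\int_s^t v\Big\| \leq c_\theta\,\alpha_\ell\,A\,|t-s|^{2\theta}
 \quad\text{if}\quad t-s\leq\ell \, ,
\end{equation}
and consequently $\alpha_\ell\leq A+c_\theta\alpha_\ell A\,\ell^\theta$. Choosing
$\ell$ with $c_\theta A\,\ell^\theta\leq 1/2$ gives $\alpha_\ell\leq 2A$. By
composing propagators, $\alpha_1$ is bounded in terms of $A$ and $\theta$. Now
\eqref{e.y1} follows from \eqref{e.y3} with $\ell=1$. Relation \eqref{e.y2}
follows in the same way from \eqref{e.young}, taking $Y=\int y$ and
$T(\tau)=S(\tau,s)^*\,\cdot\,S(\tau,s)$, for which $[T]\leq 2\alpha_1$.
\end{proof}

\medskip
Applied directly to \eqref{e.H}, this lemma gives bounds which are uniform in
$\ep$ but grow with $L$. To eliminate $L$ we use the finite speed of propagation,
in the spirit of \cite{Se,GlJa}. Since the regularized interaction is not exactly
local, we give the argument in full.

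\begin{lemma} \label{l.int}
There is a constant $K$, depending only on $\beta$ and $\lambda$, such that for
every $L\geq 1$
\begin{equation}
 \limsup_{\ep\to 0}\;\sup_{|x|\leq L,\ 0\leq t\leq 1}\,
 \Big\|\int_0^t d\tau\,e^{i\tau H_{L,\ep}}\,V_\ep(0,x)\,e^{-i\tau H_{L,\ep}}\Big\|
 \leq K \, .
\end{equation}
\end{lemma}

\begin{proof}
All estimates below are uniform in $x$ and $t$. Put
\begin{equation}
 y(\tau) \doteq 1_{[0,t]}(\tau)\,V_\ep(\tau,x) \, , \qquad
 v(\tau) \doteq \lambda\int_{-L}^{L}dx'\,\wick{\cos\beta\phi_\ep(\tau,x')} \, .
\end{equation}
The propagator of $v$ satisfies $S(\tau,0)=e^{i\tau H_0}e^{-i\tau H_{L,\ep}}$. We
fix an integer $N$ and put $t_n\doteq n/N$. For $t_n\leq\tau<t_{n+1}$ we split
$v(\tau)=v^\inn(\tau)+v^\out(\tau)$, where $v^\inn(\tau)$ is the part of the
integral with $|x'-x|\leq 3(1-t_n)$. Let $S^\inn$ be the propagator of $v^\inn$.
By Lemma \ref{l.free}, the preceding lemma applies with $B=C_0$, with
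$A=2L\lambda C_0$ for $v$ and $v^\out$, and with $A=6\lambda C_0$ for $v^\inn$.
We define
\begin{equation}
 Y_n \doteq \int_{t_n}^1 d\tau\,S(\tau,t_n)^*\,y(\tau)\,S(\tau,t_n) \, ,
 \quad n=0,\dots,N \, ,
\end{equation}
and define $Y_n^\inn$ likewise with $S^\inn$. The operator to be estimated is
$Y_0$. Relation \eqref{e.y2} gives
\begin{equation} \label{e.K}
 \|Y_n^\inn\| \leq K \doteq C_0\,(1+C_{6\lambda C_0}) \, ,
\end{equation}
independently of $L$, $N$ and $\ep$.

\medskip
In order to compare $Y_0$ with $Y_0^\inn$, let $S_n\doteq S(t_{n+1},t_n)$ and
$X_n\doteq\int_{t_n}^{t_{n+1}}v$, with analogous notation for the inner and outer
parts. In the following two relations the errors are meant in norm; their
constants may depend on $L$, but not on $\ep$ or $N$. By \eqref{e.y2},
\begin{equation}
 Y_n = \int_{t_n}^{t_{n+1}}\! y+S_n^*\,Y_{n+1}\,S_n+O(N^{-2\theta}) \, ,
\end{equation}
and the same relation holds for the inner quantities. By \eqref{e.y1} and
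\eqref{e.K},
\begin{equation}
 S_n^*\,Y_{n+1}^\inn\,S_n-(S_n^\inn)^*\,Y_{n+1}^\inn\,S_n^\inn
 = i\,[Y_{n+1}^\inn,X_n^\out]+O(N^{-2\theta}) \, .
\end{equation}
Since $S_n$ is unitary and $Y_N=Y_N^\inn=0$, summation over $n$ yields
\begin{equation} \label{e.comp}
 \|Y_0-Y_0^\inn\| \leq C(L)\,N^{1-2\theta}
 +\sum_{n=0}^{N-1}\big\|[Y_{n+1}^\inn,X_n^\out]\big\| \, .
\end{equation}

\medskip
We claim that the commutators vanish as $\ep\to 0$, for fixed $L$ and $N$. Let
$(\tau_1,x_1)$ be a point contributing to $X_n^\out$, and let $(\tau_2,x_2)$
contribute to $v^\inn$ or $y$ in the time interval with index $n'>n$. Then
\begin{equation}
 |x_1-x_2| \geq 3(n'-n)/N \geq |\tau_1-\tau_2|+1/N \, .
\end{equation}
Such differences of points lie in a compact set of spacelike vectors. On this set
the function \eqref{e.two} is smooth up to $\ep=0$ and real at $\ep=0$. So the
commutator of the fields $\phi_\ep$ at the two points is $O(\ep)$. By the Weyl
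relations and \eqref{e.ce}, the commutators of the operators $V_\ep$, $V_\ep^*$ at
these points are $O(\ep^{1-a})$ in norm. For $\tau\geq t_{n+1}$ the commutators of
$X_n^\out$ with $y(\tau)$ and $v^\inn(\tau)$ are therefore $O(\ep^{1-a})$. By
Duhamel's formula, so is its commutator with $S^\inn(\tau,t_{n+1})$.

\medskip
Now divide $[t_{n+1},1]$ into $P$ equal parts by points $s_i$. According to
\eqref{e.y2},
\begin{equation}
 Y_{n+1}^\inn = \sum_{i=0}^{P-1}S^\inn(s_i,t_{n+1})^*
 \Big(\int_{s_i}^{s_{i+1}}\! y\Big)\,S^\inn(s_i,t_{n+1})+O(P^{1-2\theta}) \, ,
\end{equation}
uniformly in $\ep$. All factors in this sum, as well as $X_n^\out$, are bounded
uniformly in~$\ep$. Letting first $\ep\to 0$ and then $P\to\infty$ proves the
claim. Thus \eqref{e.K} and \eqref{e.comp} give
$\limsup_{\ep\to 0}\|Y_0\|\leq K+C(L)N^{1-2\theta}$, and $N$ is arbitrary.
\end{proof}

\medskip
We apply this result to the regularized source. For $u\in C_0^\infty(\RR)$ let
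\begin{equation} \label{e.jreg}
 J \doteq -\lambda\beta\int_{-L}^{L}dx\,(r_\ep u)(x)\,
 \wick{\sin\beta\phi_\ep(0,x)} \, , \qquad
 J(t) \doteq e^{itH_{L,\ep}}Je^{-itH_{L,\ep}} \, .
\end{equation}
Put $K'\doteq\lambda\beta(K+1)$. Since $\|r_\ep u\|_1\leq\|u\|_1$, there is for
each $L$ some $\ep(L)>0$ such that
\begin{equation} \label{e.J1}
 \Big\|\int_s^t d\tau\,J(\tau)\Big\| \leq K'\,\|u\|_1
 \quad\text{if}\quad |t-s|\leq 1 \, , \ \ \ep\leq\ep(L) \, .
\end{equation}
This also controls $J$ at sharp time. Let $H'$ differ from $H_{L,\ep}$ by any
real constant and let $I(t)\doteq\int_0^t d\tau\,J(\tau)$. As forms on the domain
of $H'$ one has $J(t)-J=i[H',I(t)]$. Integrating over $0\leq t\leq 1$ gives
$J=I(1)-i\,[H',\int_0^1 dt\,I(t)]$, so
\begin{equation} \label{e.J2}
 |\langle\Psi,J\Phi\rangle| \leq K'\,\|u\|_1\,
 \big(\|\Psi\|\,\|\Phi\|+\|H'\Psi\|\,\|\Phi\|+\|\Psi\|\,\|H'\Phi\|\big) \, .
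\end{equation}

\section{Vacuum and scattering states}
\label{sec4}

The vacuum theory is constructed by Euclidean methods, and we begin by stating the
results that we use. Let $\varphi(\tau,x)$ be the Gaussian field on $\RR^2$ with
covariance $(1-\Delta)^{-1}$ and expectation ${\mathbb E}$. For $T,L\geq 1$ put
\begin{equation}
 U_{T,L} \doteq \lambda\int_{-T}^{T}\! d\tau\int_{-L}^{L}\! dx\,
 \wick{\cos\beta\varphi(\tau,x)} \, , \qquad
 Z_{T,L} \doteq {\mathbb E}\,e^{U_{T,L}} \, ,
\end{equation}
and let $\langle\,\cdot\,\rangle_{T,L}$ be the expectation with density
$e^{U_{T,L}}/Z_{T,L}$. The following facts hold for $\beta^2<4\pi$ and all
$\lambda>0$.

\begin{itemize}
\item[(A)] $U_{T,L}$ is square integrable, and $Z_{T,L}\leq e^{c(\lambda)TL}$ with
a finite constant $c(\lambda)$ \cite{Fr}.
\item[(B)] As $T,L\to\infty$, the moments of $\langle\,\cdot\,\rangle_{T,L}$
converge. Their limits $\langle\,\cdot\,\rangle$ are the Schwinger functions of a
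hermitian scalar field $\phi$ satisfying the Wightman axioms, with the possible
exception of uniqueness of the vacuum \cite{FrPa,OsSc}.
\end{itemize}

\noindent
\textbf{Definition:} The field $\phi$ in (B) is the massive sine-Gordon field, and
$j\doteq(\square+1)\phi$ is its \textit{source}. The underlying Hilbert space is
denoted by $\Hc$.

\medskip
Being obtained from $\phi$ by an invariant differential operator, $j$ is a local,
covariant, hermitian scalar field. So only its boundedness has to be established.

\medskip
To this end we recall how vectors in $\Hc$ arise from Euclidean data \cite{OsSc}.
Call $F$ \textit{admissible} if it is a finite linear combination of products
$\varphi(f_1)\cdots\varphi(f_n)$, $n\geq 0$, where the $f_i\in C_0^\infty(\RR^2)$
have their supports in successive disjoint intervals of positive times. Let
$\Theta$ denote time reflection, combined with complex conjugation. Each
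admissible $F$ determines a vector $\Psi_F$ in the Wightman domain, with
$\|\Psi_F\|^2=\langle\Theta F\cdot F\rangle$, and these vectors form a dense
subspace of $\Hc$. If $F$ and $G$ are supported at times larger than $\delta>0$,
then $\langle\Psi_F,\phi(t,x)\Psi_G\rangle$ is a smooth function which is analytic
in $t$ for $|\im t|<\delta$. At $t=i\tau$ it equals
$\langle\Theta F\cdot\varphi(\tau,x)\cdot G\rangle$.

\begin{theorem} \label{t.bound}
Let $0<\beta^2<2\pi$ and $\lambda>0$. Then $j(f)$ is bounded for every
$f\in\Sc(\RR^2)$, and
\begin{equation} \label{e.bound}
 \|j(f)\| \leq K'\,\big(\|f\|_1+2\,\|\partial_t f\|_1\big) \, .
\end{equation}
\end{theorem}

\begin{proof}
We attach an index $\ep$ to the Euclidean quantities if $\varphi$ is replaced by
$r_\ep\varphi$ in the interaction. Then $U_{T,L,\ep}=\Gamma(r_\ep)\,U_{T,L}$, where
$\Gamma(r_\ep)$ is the second quantization of the contraction $r_\ep$. It preserves
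positivity, constants and expectations, and it tends strongly to $1$ on $L^2$
\cite{Si}. By Jensen's inequality and (A),
${\mathbb E}\,e^{4U_{T,L,\ep}}\leq{\mathbb E}\,e^{4U_{T,L}}<\infty$. Consequently
\begin{equation} \label{e.L2}
 e^{U_{T,L,\ep}}\to e^{U_{T,L}} \quad\text{in } L^2
 \quad\text{as}\quad \ep\to 0 \, .
\end{equation}
The Feynman-Kac formula gives $Z_{T,L,\ep}=\|e^{-TH_{L,\ep}}\Omega_0\|^2$. So
$\log Z_{T,L}$ is convex in $T$, and by (A) it grows at most linearly. Hence there
is a real number $E_L$ such that, for all $s\in\RR$,
\begin{equation} \label{e.ratio}
 \lim_{T\to\infty}\,e^{2sE_L}\,Z_{T+s,L}/Z_{T,L} = 1 \, .
\end{equation}

\medskip
Fix $u\in C_0^\infty(\RR)$ and admissible $F,G$, supported at times larger than
some $\delta>0$. For large $n$ we take $L=n$ and choose, by \eqref{e.ratio} and
\eqref{e.L2}, first $T=T_n\geq n$ and then $\ep=\ep_n\leq\ep(n)$ with the
following two properties. For $s\in\{-\delta,0,\delta\}$, one has
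$e^{2sE_L}Z_{T+s,L,\ep}/Z_{T,L,\ep}\leq 2$, and the densities of
$\langle\,\cdot\,\rangle_{T+s,L,\ep}$ and $\langle\,\cdot\,\rangle_{T+s,L}$ differ
by at most $1/n$ in $L^2$. By (B), the moments of these three regularized
expectations converge to those of $\langle\,\cdot\,\rangle$ as $n\to\infty$.

\medskip
Let $H_n\doteq H_{L,\ep}-E_L$ and let $J_n$ be the corresponding operator
\eqref{e.jreg}. We identify $\Fc$ with the square integrable functions of the
field at time zero. Denoting by $U^+$ the part of $U_{T,L,\ep}$ with $\tau>0$, we
define $\Psi_F^n\in\Fc$ as the conditional expectation of
$Z_{T,L,\ep}^{-1/2}\,F\,e^{U^+}$, given the field at time zero. Let $F_s$ be the
translate of $F$ by $s$ in time. For the three values of $s$, the Markov property
and the Feynman-Kac formula show that $\Psi_F^n$ lies in the domain of
$e^{-sH_n}$ and
\begin{equation} \label{e.norms}
 \|e^{-sH_n}\Psi_F^n\|^2 = e^{2sE_L}\,\frac{Z_{T+s,L,\ep}}{Z_{T,L,\ep}}\,
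 \langle\Theta F_s\cdot F_s\rangle_{T+s,L,\ep} \, .
\end{equation}
Thus $\|\Psi_F^n\|\to\|\Psi_F\|$, and the norms $\|e^{\pm\delta H_n}\Psi_F^n\|$ are
bounded in $n$. The same applies to $G$.

\medskip
We now consider on the strip $|\re\zeta|<\delta$ the analytic functions
\begin{equation}
 g_n(\zeta) \doteq
 \langle e^{-\overline{\zeta}H_n}\Psi_F^n,\,J_n\,e^{\zeta H_n}\Psi_G^n\rangle \, ,
 \qquad
 g(\zeta) \doteq \int dx\,u(x)\,\langle\Psi_F,j(i\zeta,x)\Psi_G\rangle \, .
\end{equation}
On every smaller closed strip, $(1+|\omega|)\,|e^{\zeta\omega}|$ is bounded by a
multiple of $e^{\delta\omega}+e^{-\delta\omega}$ for all real $\omega$. So the
$g_n$ are locally uniformly bounded, by \eqref{e.J2} and the spectral theorem. For
real $\tau$, $g_n(\tau)$ is the expectation of $\Theta F\cdot G$ with the source
\eqref{e.jreg} inserted at Euclidean time $\tau$. Let
$h\in C_0^\infty(-\delta,\delta)$. Gaussian integration by parts turns a factor
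$\varphi((1-\Delta)(h\otimes u))$ into the derivative in the direction
$h\otimes u$. This derivative annihilates $\Theta F$ and $G$, and acting on the
interaction it produces the smeared source. Hence
\begin{equation}
 \int d\tau\,h(\tau)\,g_n(\tau) = \big\langle\Theta F\cdot
 \varphi\big((1-\Delta)(h\otimes u)\big)\cdot G\big\rangle_{T,L,\ep}
 \ \longrightarrow\ \int d\tau\,h(\tau)\,g(\tau) \, ,
\end{equation}
because $\square+1$ becomes $1-\Delta$ at imaginary times. Every locally uniform
limit point of the $g_n$ thus agrees with $g$ on $(-\delta,\delta)$. By Montel's
theorem, $g_n\to g$ locally uniformly on the whole strip.

\medskip
On the imaginary axis one has $g_n(-it)=\langle\Psi_F^n,J_n(t)\Psi_G^n\rangle$, so
the bound \eqref{e.J1} passes to the limit. Letting $u$ tend to a Dirac measure, we
obtain for all $x$
\begin{equation} \label{e.lim}
 \Big|\int_s^t d\tau\,\langle\Psi_F,j(\tau,x)\Psi_G\rangle\Big|
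 \leq K'\,\|\Psi_F\|\,\|\Psi_G\| \quad\text{if}\quad |t-s|\leq 1 \, .
\end{equation}
Given $f\in\Sc(\RR^2)$, we integrate by parts in time on each interval $[l,l+1]$,
$l\in{\mathbb Z}$, and use $|f(l+1,x)|\leq\int_l^{l+1}dt\,(|f|+|\partial_tf|)$.
Summing over $l$ and integrating over $x$ shows that $j(f)$ obeys \eqref{e.bound}
on the dense subspace formed by the vectors $\Psi_G$. The same is true for
$j(\overline{f})$. Since
$\langle\Psi_F,j(f)\Phi\rangle=\langle j(\overline{f})\Psi_F,\Phi\rangle$ for all
$\Phi$ in the Wightman domain, the bound holds on that entire domain.
\end{proof}

\medskip
We turn to the particle content. The following facts are part of the results of
Fr\"ohlich and Seiler \cite{FrSe}. They hold for every sufficiently small
$\beta>0$ and all $\lambda$ in some interval $(0,\lambda_0)$ depending on $\beta$.

\begin{itemize}
\item[(C)] The Schwinger functions are the sums of their Feynman series in
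$\lambda$.
\item[(D)] The vacuum is unique. The spectrum of the mass operator in $(0,3/2)$
consists of a single eigenvalue $m_\lambda$, and $\phi$ creates the corresponding
one-particle states from the vacuum.
\item[(E)] The Haag-Ruelle scattering matrix of these particles differs from the
identity.
\end{itemize}

\noindent
The operator $\square+1$ removes the mass shell $p^2=1$. So we have to make sure
that the particle is not lost in passing from $\phi$ to $j$.

\begin{theorem} \label{t.scatt}
Let $\beta>0$ and, depending on it, $\lambda>0$ be sufficiently small. On the
subspace of $\Hc$ which it generates from the vacuum, $j$ is a bounded Bose field
with a unique vacuum and a mass gap. It interpolates particles of isolated mass
$m_\lambda$, and its scattering matrix is non-trivial.
\end{theorem}

\begin{proof}
We first show that $m_\lambda\neq 1$ for small $\lambda>0$. The one-point function
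of $\phi$ vanishes by symmetry. Let $S_\lambda(\xi)$, $\xi\in\RR^2$, be the
two-point Schwinger function and $\sigma_\lambda$ its K\"all\'en-Lehmann measure.
For $\xi\neq 0$,
\begin{equation}
 w_\lambda(\xi) \doteq (\Delta-1)\,S_\lambda(\xi)
 = \frac{1}{2\pi}\int d\sigma_\lambda(\kappa)\,(\kappa^2-1)\,K_0(\kappa|\xi|) \, .
\end{equation}
If $m_\lambda=1$, only masses $\kappa\geq 3/2$ contribute, by (D). Since
$r\mapsto e^rK_0(r)$ is decreasing, $e^{3|\xi|/2}w_\lambda(\xi)$ is then a
non-increasing function of $|\xi|$. On the other hand, by (C) the Fourier transform
of $S_\lambda$ equals $(p^2+1)^{-1}-\lambda\beta^2(p^2+1)^{-2}+O(\lambda^2)$. Thus,
in the sense of distributions on $\xi\neq 0$,
\begin{equation}
 \lim_{\lambda\to 0}\,\lambda^{-1}w_\lambda(\xi)
 = \frac{\beta^2}{2\pi}\,K_0(|\xi|) \, .
\end{equation}
Monotonicity is preserved under such limits, whereas $e^{3r/2}K_0(r)$ tends to
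infinity with $r$. So $m_\lambda=1$ cannot hold along a sequence $\lambda\to 0$.

\medskip
Let $m_\lambda\neq 1$. The Haag-Ruelle scattering states of $\phi$ are limits of
products of operators $\phi(f_t)$, applied to the vacuum. The Fourier transforms
$\widetilde{f}_t$ can be taken to have compact support in a neighborhood of the
shell $p^2=m_\lambda^2$ which does not meet the shell $p^2=1$. Then
$\phi(f_t)=j(f_t')$, where $f_t'$ is the Schwartz function with Fourier transform
$\widetilde{f}_t(p)/(1-p^2)$. Hence the one-particle states and all incoming and
outgoing states of $\phi$ lie in the subspace generated by $j$, and they are the
corresponding states of $j$. The statement now follows from (D), (E) and
Theorem \ref{t.bound}.
\end{proof}

\section{Conclusions}
\label{sec5}

In two spacetime dimensions, boundedness of a Bose field requires neither conformal
invariance nor the absence of interaction. It does not restrict the occupation
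numbers of the asymptotic particles either: the bounded field of
Theorem~\ref{t.scatt} generates the full bosonic Fock spaces of incoming and
outgoing states. The bounds originate from the phases in the timelike commutation
relations at short distances. The mass changes these phases by an amount which can
be compensated, and the sine-Gordon interaction preserves the bounds because it is
built from the same bounded fields.

\medskip
The condition $\beta^2<2\pi$ entered twice, in the integrability of the kernel
\eqref{e.real} and in the inequality $\theta>1/2$. We have seen that time averages
alone cease to be bounded for $\beta^2>2\pi$. For averages over spacetime, the
massless examples of \cite{Re} extend up to $\beta^2=4\pi$. We do not know whether
their massive counterparts are bounded in the remaining range.

\medskip
Our method is confined to two dimensions. In higher dimensions the Wick
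exponentials are no longer tempered, and the tempered fields in the Borchers class
of a massive free scalar field are Wick polynomials, cf.\ \cite{Ep}. Whether
bounded Bose fields exist there remains open.

\begin{thebibliography}{99}
\small

\bibitem{BaFrRe} D.~Bahns, K.~Fredenhagen and K.~Rejzner,
Local nets of von Neumann algebras in the sine-Gordon model,
Commun.\ Math.\ Phys.\ \textbf{383} (2021) 1.

\bibitem{BaRe} D.~Bahns and K.~Rejzner,
The quantum sine-Gordon model in perturbative AQFT,
Commun.\ Math.\ Phys.\ \textbf{357} (2018) 421.

\bibitem{Ba} K.~Baumann,
Bounded Bose fields in 1+1 dimensions commuting for space and time like distances,
J.\ Math.\ Phys.\ \textbf{40} (1999) 1719.

\bibitem{Ep} H.~Epstein,
On the Borchers class of a free field,
Nuovo Cimento \textbf{27} (1963) 886.

\bibitem{Fr} J.~Fr\"ohlich,
Classical and quantum statistical mechanics in one and two dimensions:
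two-component Yukawa and Coulomb systems,
Commun.\ Math.\ Phys.\ \textbf{47} (1976) 233.

\bibitem{FrPa} J.~Fr\"ohlich and Y.~M.~Park,
Correlation inequalities and the thermodynamic limit for classical and quantum
continuous systems,
Commun.\ Math.\ Phys.\ \textbf{59} (1978) 235.

\bibitem{FrSe} J.~Fr\"ohlich and E.~Seiler,
The massive Thirring-Schwinger model (QED$_2$): convergence of perturbation theory
and particle structure,
Helv.\ Phys.\ Acta \textbf{49} (1976) 889.

\bibitem{GlJa} J.~Glimm and A.~Jaffe,
A $\lambda\phi^4$ quantum field theory without cutoffs.\ I,
Phys.\ Rev.\ \textbf{176} (1968) 1945.

\bibitem{GrRe} M.~Grott and K.-H.~Rehren,
On a class of bounded quantum fields,
arXiv:math-ph/0007012.

\bibitem{GuMe} M.~Gubinelli and S.-J.~Meyer,
The FBSDE approach to sine-Gordon up to $6\pi$,
arXiv:2401.13648.

\bibitem{GuPa} M.~Gubinelli and P.~Paulovics,
Composite local observables of sine-Gordon via stochastic analysis,
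arXiv:2611.14296.

\bibitem{Lo} T.~Loke,
Operator algebras and conformal field theory of the discrete series
representations of $\mathrm{Diff}(S^1)$,
PhD thesis, Cambridge, 1994.

\bibitem{Ly} T.~Lyons, M.~Caruana and T.~L\'evy,
\textit{Differential Equations Driven by Rough Paths},
Lecture Notes in Mathematics 1908, Springer, 2007, Chapter 1.

\bibitem{OsSc} K.~Osterwalder and R.~Schrader,
Axioms for Euclidean Green's functions I, II,
Commun.\ Math.\ Phys.\ \textbf{31} (1973) 83 and \textbf{42} (1975) 281.

\bibitem{Re} K.-H.~Rehren,
Bounded Bose fields,
Lett.\ Math.\ Phys.\ \textbf{40} (1997) 299.

\bibitem{Se} I.~Segal,
Notes toward the construction of nonlinear relativistic quantum fields.\ I,
Proc.\ Natl.\ Acad.\ Sci.\ USA \textbf{57} (1967) 1178.

\bibitem{Si} B.~Simon,
\textit{The $P(\phi)_2$ Euclidean (Quantum) Field Theory},
Princeton University Press, 1974.

\bibitem{Wa} A.~Wassermann,
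Operator algebras and conformal field theory III,
Invent.\ Math.\ \textbf{133} (1998) 467.

\bibitem{Wi} A.~S.~Wightman,
Introduction to some aspects of the relativistic dynamics of quantized fields,
in: \textit{High Energy Electromagnetic Interactions and Field Theory}
(Carg\`ese 1964), Gordon and Breach, 1967.

\bibitem{Yn} J.~Yngvason,
Invariant states on Borchers' tensor algebra,
Ann.\ Inst.\ H.\ Poincar\'e \textbf{45} (1986) 117.

\bibitem{Yo} L.~C.~Young,
An inequality of the H\"older type, connected with Stieltjes integration,
Acta Math.\ \textbf{67} (1936) 251.

\end{thebibliography}

\end{document}
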